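\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\Er}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title[Weyl random cones: sharp bounds and distribution]{Weyl random cones: sharp bounds without general position and approximation in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Godland and Kabluchko counted the cones and faces of Weyl tessellations of types $A_{n-1}$ and $B_n$ in $\R^d$, and computed the expected size functionals of a uniformly chosen cone, under a general position assumption. We strengthen their results in two ways.

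First, we remove the assumption. For arbitrary vectors, their formulas become sharp upper bounds for the face numbers and total size functionals of the tessellation, and sharp lower bounds for the expected quermassintegrals of the random cone. Equality characterizes general position.

Second, we pass from expectations to the whole distribution. For independent vectors with an arbitrary common density, the total variation distance between the Weyl random cone and a Schl\"afli random cone tends to zero. For Gaussian vectors it has the exact order $\min\{1,d^2/n\}$, uniformly in $3\le d<n$.
\end{abstract}
\maketitle

\section{Main results}

\subsection{Introduction}
The \emph{roots} of type $A_{n-1}$ are the vectors $e_i-e_j\in\R^n$, $i<j$. Those of type $B_n$ are $e_i\pm e_j$, $i<j$, and $e_i$. Their number is $N=\binom n2$, respectively $N=n^2$. We treat both types together and always assume $d\ge2$, with $n\ge d+1$ in type $A$ and $n\ge d$ in type $B$.

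For $y=(y_1,\dots,y_n)\in(\R^d)^n$ and $\alpha\in\R^n$ put $y_\alpha=\sum_i\alpha_iy_i$. If $\alpha$ is a root, we call $y_\alpha$ a \emph{root vector}. The hyperplanes orthogonal to the non-zero root vectors dissect $\R^d$ into closed cones, which form the \emph{Weyl tessellation} $\W(y)$. For random vectors $Y_1,\dots,Y_n$, the \emph{Weyl random cone} $\D_n$ is a uniformly chosen cone of $\W(Y_1,\dots,Y_n)$.

Godland and Kabluchko \cite{GK} studied these objects under the following condition.
\begin{itemize}
\item[(GP)] For each permutation $z_1,\dots,z_n$ of $y_1,\dots,y_n$, any $d$ of the vectors $z_1-z_2,\dots,z_{n-1}-z_n$ are linearly independent. In type $B$, signed permutations are allowed and $z_n$ is added to the list.
\end{itemize}
To state their results, let $b=(2,3,\dots,n-1)$ in type $A$ and $b=(3,5,\dots,2n-1)$ in type $B$. With $\sigma_l$ denoting the elementary symmetric polynomials, put
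\[
D(n,s)=2\sum_{l=0}^{s-1}\sigma_l(b)=2\big(\sigma_{s-1}(1,b)+\sigma_{s-3}(1,b)+\dots\big).
\]
The numbers $\sigma_l(1,b)$ are the Stirling numbers of the first kind or their $B$-analogues. Let $T(n,p)$ be the number of $p$-dimensional subspaces of $\R^n$ spanned by roots, which is a Stirling number of the second kind or its $B$-analogue. Further, let
\[
L(n,p)=\binom{n-1}{p}\frac{n!}{(n-p)!}\quad\text{(type $A$)},\qquad
L(n,p)=2^p\binom np\frac{n!}{(n-p)!}\quad\text{(type $B$)}.
\]
The \emph{quermassintegral} $U_j(C)$ of a cone $C$ is half the probability that a uniform random subspace of codimension $j$ meets $C\setminus\{0\}$. We use this definition also when $C$ is a subspace. The \emph{size functional} $Y_{k,j}(C)$, $0\le j<k\le d$, is the sum of $U_j(F)$ over the $k$-faces $F$ of $C$.

By \cite[Theorems 1.1--1.8]{GK}, under (GP) the tessellation has $D(n,d)$ cones, it has $T(n,d-k)D(n-d+k,k)$ faces of dimension $k$, and
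\begin{equation}\label{eq:GK}
\E Y_{k,j}(\D_n)=\frac{L(n,d-k)\,D(n-d+k,k-j)}{2D(n,d)}.
\end{equation}
High-dimensional asymptotics of such expectations were derived by Godland, Kabluchko and Th\"ale \cite{GKT}. We ask what remains true without (GP), and what can be said about functionals not covered by \eqref{eq:GK}.

\subsection{Weyl tessellations without general position}
For arbitrary $y$ define
\[
q_{k,j}(y)=\frac{2\sum_{C\in\W(y)}Y_{k,j}(C)}{L(n,d-k)\,D(n-d+k,k-j)},\qquad 0\le j<k\le d.
\]
Formula \eqref{eq:GK} says that all these ratios equal $1$ under (GP).

\begin{theorem}\label{thm:bounds}
Let $y_1,\dots,y_n\in\R^d$ be arbitrary and $1\le k\le d$. Then
\begin{equation}\label{eq:chain}
q_{k,0}(y)\le q_{k,1}(y)\le\dots\le q_{k,k-1}(y)\le1,
\end{equation}
and $\W(y)$ has at most $T(n,d-k)D(n-d+k,k)$ faces of dimension $k$. For $k\ge2$, equality in the last bound is equivalent to \textup{(GP)}, and so is $q_{k,0}(y)=1$.
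\end{theorem}

Without (GP), an expectation for $\D_n$ is a ratio whose numerator and denominator both decrease. The monotonicity in \eqref{eq:chain} still determines how the quermassintegrals change.

\begin{cor}\label{cor:quer}
For arbitrary random vectors $Y_1,\dots,Y_n$ in $\R^d$ and $1\le j\le d-1$,
\[
\E U_j(\D_n)\ge\frac{D(n,d-j)}{2D(n,d)},
\]
with equality if and only if \textup{(GP)} holds a.s.
\end{cor}

One might expect general position to be extremal for the expected face numbers as well. This is false.

\begin{prop}\label{prop:faces}
In type $A$ with $d=3$ and $n$ large, the expected number of facets of $\D_n$ can be strictly larger, and also strictly smaller, than its value under \textup{(GP)}.
\end{prop}

\subsection{The distribution of the Weyl random cone}
Now let $Y_1,Y_2,\dots$ be independent with a common law $\mu$ that vanishes on affine hyperplanes. In type $B$, changing signs does not affect the tessellation, so we replace $\mu$ by its symmetrization. Then (GP) holds a.s.\ \cite[Lemma 5.1]{GK}.

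Let $S_N$ be a uniformly chosen cone of the tessellation generated by $N$ \emph{independent} copies of $(Y_1-Y_2)^\perp$. This is a \emph{Schl\"afli random cone} in the sense of Cover and Efron \cite{CE} and Hug and Schneider \cite{HS}. Put
\[
\Delta(n,d)=\sup_{\B}\big|\P(\D_n\in\B)-\P(S_N\in\B)\big|,
\]
where $\B$ runs through the Borel sets of cones. Although the $N$ hyperplanes of the Weyl tessellation are built from only $n$ vectors, a typical cone does not detect their dependence.

\begin{theorem}\label{thm:density}
If $d\ge2$ is fixed and $\mu$ has a Lebesgue density, then $\Delta(n,d)\to0$ as $n\to\infty$.
\end{theorem}

No moment or smoothness condition is required. If $\mu$ is rotationally invariant, the law of $S_N$ does not depend on $\mu$. Hence, for such densities, \emph{every} bounded functional of $\D_n$ has an asymptotically distribution-free expectation.

In the same case, the limit theorem of Kabluchko, Temesvari and Th\"ale \cite[Theorem 1.1]{KTT} carries over from $S_N$ to $\D_n$. Intersect $\D_n$ with the tangent space of the unit sphere at a uniform point of $\D_n\cap\mathbb S^{d-1}$, and multiply the section by $N$. The result converges weakly to the typical cell of a stationary isotropic Poisson hyperplane tessellation of $\R^{d-1}$.

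For Gaussian vectors we determine the order of the error in all dimensions $d\geq3$.

\begin{theorem}\label{thm:gauss}
There are absolute constants $c,K>0$ such that, for every centred non-degenerate Gaussian law $\mu$ and all $3\le d<n$,
\[
c\min\Big\{1,\frac{d^2}{n}\Big\}\le\Delta(n,d)\le K\min\Big\{1,\frac{d^2}{n}\Big\}.
\]
The upper bound also holds for $d=2$. Moreover, $\Delta(n,d)\to1$ if $d^2/n\to\infty$.
\end{theorem}

Thus the approximation holds precisely when $d=o(\sqrt n)$. Finally, the density in Theorem~\ref{thm:density} cannot be replaced by (GP) alone.

\begin{prop}\label{prop:singular}
In type $A$ there is a law $\mu$ on $\R^2$ that vanishes on lines and satisfies $\limsup_{n\to\infty}\Delta(n,2)>0$.
\end{prop}

\subsection{Remarks}
In type $A$, the number $D(n,d)$ goes back to Cover \cite{Co}. Its role as an upper bound for the number of cones is known; see Edelman \cite{Ed}, Stanley \cite{St}, and Padrol and Philippe \cite{PP}. Such comparisons, with their equality cases, belong to the theory of weak maps of matroids \cite{Lu}. Sums of conic intrinsic volumes over an arrangement were expressed through its characteristic polynomial by Klivans and Swartz \cite{KS}.

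The main new point in Theorem~\ref{thm:bounds} is the monotonicity. It rests on the normalized matching property of products of claws \cite{Ha,HK}, which was applied to absolute orders on reflection groups in \cite{GG,HKL}.

To our knowledge, no distributional limit theorem for $\D_n$ was known. Theorem~\ref{thm:density} is in the spirit of Poisson limits for pair statistics \cite{SB}. Its proof instead uses an inequality for cliques due to Moon and Moser \cite{MM} and Khadzhiivanov and Nikiforov \cite{KN}. As in the Scheff\'e-type method of \cite{KTT}, we compare densities of the two cones. We do not determine the order of $\Delta(n,2)$, or rates for non-Gaussian laws.

\subsection{Outline of the paper}
Section~\ref{sec:bounds} treats arbitrary vectors. Section~\ref{sec:compare} compares the laws of $\D_n$ and $S_N$ and proves Theorem~\ref{thm:density} and Proposition~\ref{prop:singular}. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the two halves of Theorem~\ref{thm:gauss}. The letters $c,K$ denote positive absolute constants that may change from line to line.

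\section{Arbitrary vectors: Proof of Theorem~\ref{thm:bounds}}\label{sec:bounds}

\subsection{Generic sections}
Let $R_s(y)$ be the number of cones of $\W(y)$ met non-trivially by a generic $s$-dimensional subspace. It equals the number of regions of the arrangement induced in that subspace. In particular, $R_d(y)=\#\W(y)$.

\begin{lemma}\label{lem:sections}
The sequence $R_s(y)/D(n,s)$, $s=1,\dots,d$, is non-increasing and at most $1$. If its last term equals $1$, or equals an earlier term, then \textup{(GP)} holds.
\end{lemma}

\begin{proof}
If all root vectors vanish, then $R_s=1$ and the claim is clear. Otherwise, relabel so that $y_1\ne y_2$ in type $A$ and $y_1\ne0$ in type $B$. Group the roots by the largest index they involve, and order them linearly, group after group. The groups have sizes $1,b_1,b_2,\dots$, and the first root vector is non-zero.

Discard the zero root vectors. A \emph{broken circuit} is a minimal dependent set of root vectors with its least element removed. A set containing no broken circuit is called an \emph{nbc set}. By the theorems of Whitney and Zaslavsky \cite{Bj,Za}, the number of regions of an arrangement equals the number of nbc sets, for every ordering. Let $\Gamma$ be the family of nbc sets not containing the first vector. A generic section truncates the underlying matroid, so
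\[
R_s(y)=2\,\#\{I\in\Gamma:|I|\le s-1\}.
\]

Two roots of the same group span a root of an earlier group. Hence their root vectors are dependent or form a broken circuit. It follows that $\Gamma$ is a family of partial transversals of groups of sizes $b_1,b_2,\dots$, and it is closed under taking subsets.

The partial transversals, ordered by inclusion, form a product of claws. This poset has the normalized matching property \cite{Ha,HK}. Therefore the proportion $a_l$ of the $\sigma_l(b)$ partial transversals of size $l$ that lie in $\Gamma$ is non-increasing in $l$. Since $a_0=1$ and
\[
\frac{R_s(y)}{D(n,s)}=\frac{\sum_{l<s}a_l\sigma_l(b)}{\sum_{l<s}\sigma_l(b)},
\]
the first assertion follows. Either equality case forces $a_0=\dots=a_{d-1}=1$. Then $R_d(y)=D(n,d)$, and $a_1=1$ shows that no root vector vanishes.

To deduce (GP), let $y'$ have algebraically independent coordinates. Every set of roots that is dependent for $y'$ is dependent for $y$. Thus, for any ordering, every nbc set for $y$ is one for $y'$. Both families have $D(n,d)$ members, so they coincide. Given $d$ roots as in (GP), put them first in the ordering. They form an nbc set for $y'$, hence for $y$, and so their root vectors are independent.
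\end{proof}

\subsection{Faces}
Fix $k$ and put $p=d-k$. Let $\mathcal X$ be the set of $k$-dimensional intersections of hyperplanes of $\W(y)$, with $\mathcal X=\{\R^d\}$ if $p=0$. For $X\in\mathcal X$, let $r(X)$ be the number of regions formed by the hyperplanes containing $X$.

Let $\mathcal V$ be the set of $p$-dimensional subspaces of $\R^n$ spanned by roots. For $V\in\mathcal V$, let $c(V)$ be the number of chambers of the reflection arrangement of the roots in $V$. Counting pairs consisting of a Weyl chamber in $\R^n$ and one of its faces of codimension $p$ gives
\[
\sum_{V\in\mathcal V}c(V)=L(n,p).
\]
Write $V\to X$ if the map $\alpha\mapsto y_\alpha$ sends $V$ isomorphically onto $X^\perp$. Every $X$ arises from some $V$, and every $V$ gives at most one $X$.

\begin{lemma}\label{lem:local}
For every $X\in\mathcal X$ we have $r(X)\le\sum_{V\to X}c(V)$.
\end{lemma}

\begin{proof}
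The case $p=0$ is trivial. Take a generic $\beta\in\R^n$. In $X^\perp$, consider the affine hyperplanes $\langle v,y_\alpha\rangle=\langle\beta,\alpha\rangle$ for the roots $\alpha$ with $y_\alpha\in X^\perp\setminus\{0\}$. They form at least $r(X)$ regions, since they are translates of the linear hyperplanes defining $r(X)$. Every region is line-free and so has a vertex.

Let $V$ be the span of the roots whose hyperplanes pass through a given vertex. If $\alpha\in V$ and $y_\alpha=0$, then $\langle\beta,\alpha\rangle=0$. By genericity of $\beta$, the map $\alpha\mapsto y_\alpha$ is therefore injective on $V$, so $V\to X$. The vertex is determined by $V$ and belongs to at most $c(V)$ regions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Let $V\to X$. On $X$, the equations from $V$ identify the functionals $\langle\cdot,y_i\rangle$ in blocks. In type $B$ this holds up to sign, and one block may vanish. There remain $n-p$ functionals. Thus the tessellation induced in $X$ is a Weyl tessellation $\W(y^X)$ of the same type, generated by $n-p$ vectors in $X$; compare \cite[Section 3]{GK}.

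The cones of the tessellations $\W(y^X)$ are the $k$-faces of $\W(y)$. A $k$-face in $X$ belongs to $r(X)$ cones. Hence the number of $k$-faces is $\sum_XR_k(y^X)$, and
\[
q_{k,j}(y)=\sum_{X\in\mathcal X}\frac{r(X)}{L(n,p)}\cdot\frac{R_{k-j}(y^X)}{D(n-p,k-j)}.
\]
We have $\#\mathcal X\le T(n,p)$, and $\sum_Xr(X)\le L(n,p)$ by Lemma~\ref{lem:local}. All inequalities now follow from Lemma~\ref{lem:sections}. (For $k=1$ we only need $R_1\le2$.)

Suppose that $k\ge2$ and one of the two equalities holds. Then every $V\in\mathcal V$ gives some $X$, and every $y^X$ satisfies (GP) by Lemma~\ref{lem:sections}. Take $d$ root vectors as in (GP), and let $V$ be spanned by the roots of the first $p$ of them. These $p$ vectors form a basis of $X^\perp$. Up to non-zero factors, the projections of the other $k$ onto $X$ occur together in condition (GP) for $y^X$, so they are independent. Thus $y$ satisfies (GP). The converse is the result of \cite{GK}.
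\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quer}]
Given $y$, the conditional expectation of $U_j(\D_n)$ is $R_{d-j}(y)/(2R_d(y))$. Apply Lemma~\ref{lem:sections}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:faces}]
Let $v$ run through the lines in $\R^3$ that are intersections of planes of the arrangement, and let $m_v$ be the number of planes through $v$. By Euler's formula, the mean number of facets of a cone is
\[
4-\frac{4+2\sum_v(m_v-2)}{1+\sum_v(m_v-1)}.
\]
Under (GP) we have $\sum(m_v-2)=\binom n3$ and $\sum(m_v-1)\sim n^4/8$. The mean is then $4-(\frac83+o(1))/n$.

Now take $s\ge2$ generic points on a line and $t=n-s\ge2$ further generic points. There are $H=1+st+\binom t2$ planes. Each point off the line gives one $v$ with $m_v=s+1$. Each triple with at least two points off the line gives one $v$ with $m_v=3$. All other $v$ have $m_v=2$. With $u=s\binom t2+\binom t3$ we obtain
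\[
\sum_v(m_v-2)=t(s-1)+u,\qquad \sum_v(m_v-1)=\binom H2-t\binom s2-u.
\]
For $s\sim n/2$ the mean is $4-(\frac{64}{27}+o(1))/n$. For $t=2$ it is $4-(6+o(1))/n$. Since $\frac{64}{27}<\frac83<6$, the claim follows.
\end{proof}

\section{Comparison with the Schl\"afli cone: Proof of Theorem~\ref{thm:density}}\label{sec:compare}

\subsection{Preliminaries}
We use the following standard facts \cite{CE,HS}. In $\R^d$, any $N$ linear hyperplanes generate at most $C(N,d)=2\sum_{i<d}\binom{N-1}i$ cones, with equality in general position. In that case, a generic subspace of codimension $j$ meets $C(N,d-j)$ cones non-trivially. The intersection of $p<d$ of the hyperplanes carries $C(N-p,d-p)$ faces of dimension $d-p$, each lying in $2^p$ cones. A termwise comparison gives
\begin{equation}\label{eq:ratio}
C(N,s-1)\le\frac{2d}N\,C(N,s),\qquad s\le d\le N/2.
\end{equation}

The next lemma is the clique inequality of \cite{MM,KN}. We include its short proof.

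\begin{lemma}\label{lem:MM}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with law $\nu$, and let $\sim$ be a symmetric measurable relation with $\P(\xi_1\sim\xi_2)\le\beta$. If $(n-1)\beta<1$, then the probability $a_n$ that no two of $\xi_1,\dots,\xi_n$ are related is at least $\prod_{i=1}^{n-1}(1-i\beta)$.
\end{lemma}

\begin{proof}
Let $r\ge2$. Let $V_i$ be the set of points unrelated to all $\xi_j$ with $j\le r$, $j\ne i$, and put $V=\bigcap_{i\le r}V_i$. A point outside $V$ lies in at most one $V_i$, so $\sum_i\nu(V_i)\le1+(r-1)\nu(V)$.

Integrate this over the event that $\xi_1,\dots,\xi_r$ are pairwise unrelated. The integral of $\nu(V_r)$ equals the integral of $\nu(V_r)^2$ over the corresponding event for $\xi_1,\dots,\xi_{r-1}$. By the Cauchy--Schwarz inequality, $ra_r^2/a_{r-1}\le a_r+(r-1)a_{r+1}$. Equivalently,
\[
(r-1)\Big(1-\frac{a_{r+1}}{a_r}\Big)\le r\Big(1-\frac{a_r}{a_{r-1}}\Big).
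\]
Induction gives $a_{r+1}/a_r\ge1-r\beta$.
\end{proof}

\subsection{A lower bound for the law of $\D_n$}
Generate $S=S_N$ by the vectors $X_i=Z_i-Z_i'$, $i\le N$, where all $Z_i,Z_i'$ are independent with law $\mu$. Let $I$ be the set of indices $i$ for which $X_i^\perp$ carries a facet of $S$, and put $m=|I|$. The $2m$ points $Z_i,Z_i'$, $i\in I$, are called the \emph{marks} of $S$.

A non-zero vector $x$ \emph{cuts} a cone if $x^\perp$ meets its interior. Two points $z,z'$ are \emph{in conflict} if $z-z'$ cuts $S$ or, in type $B$, if $z+z'$ cuts $S$. The following objects depend only on $S$ and its marks.
\begin{itemize}
\item $\Phi$ is the probability that an independent copy of $X_1$ cuts $S$.
\item $\Phi_0=\mu\{z:z\text{ cuts }S\}$ in type $B$, and $\Phi_0=0$ in type $A$.
\item A point is \emph{forbidden} if it is in conflict with a mark or, in type $B$, cuts $S$. The $\mu$-measure of the forbidden points is $\eta$.
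\item $G$ is the event that some root vector formed from the marks cuts $S$.
\end{itemize}
Put
\[
\Er=\frac{m^2}n+n^3\Phi^2+n\eta+\mathbf 1_G.
\]
Call a cone of $\W(Y_1,\dots,Y_n)$ \emph{linked} if it has two facets that share a $(d-2)$-face and whose roots involve a common index.

\begin{prop}\label{prop:key}
For every measurable function $g\ge0$ on cones,
\[
\E\big[g(\D_n);\ \D_n\text{ is not linked}\big]\ge\E\big[g(S)(1-64\Er)_+\big].
\]
In particular, $\Delta(n,d)\le64\,\E\min\{1,\Er\}$.
\end{prop}

\begin{proof}
For fixed $m$, let $C_m=\{v:\langle v,X_i\rangle\le0\text{ for }i\le m\}$. Let $J_m$ be the event that $C_m$ has interior points and exactly $m$ facets. Define $\Phi,\eta,G,\Er$ for $C_m$ and its $2m$ marks as above, and write $(x)_r=x(x-1)\cdots(x-r+1)$.

We choose the facet hyperplanes and their orientations, and note that exchanging $Z_i$ and $Z_i'$ reverses $X_i$. This gives
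\begin{equation}\label{eq:S}
C(N,d)\,\E\big[g(S)(1-64\Er)_+\big]=\sum_m\frac{2^m(N)_m}{m!}\,\E\big[g(C_m)(1-64\Er)_+(1-\Phi)^{N-m};J_m\big].
\end{equation}

In the Weyl tessellation we count only the cones whose facets come from pairwise disjoint pairs of indices. These cones are not linked. Put $\iota=1$ in type $A$ and $\iota=2$ in type $B$. There are $\iota^m(n)_{2m}/m!$ choices of $m$ oriented roots on disjoint pairs. The corresponding intersection of half-spaces is a cone of the tessellation with $m$ facets exactly when $J_m$ holds and no root vector cuts it. Hence
\begin{equation}\label{eq:W}
D(n,d)\,\E\big[g(\D_n);\text{ not linked}\big]\ge\sum_m\frac{\iota^m(n)_{2m}}{m!}\,\E\big[g(C_m)P;J_m\setminus G\big].
\end{equation}
Here $P$ is the probability, given the marks, that among $n-2m$ further points none is forbidden and no two are in conflict.

Since $D(n,d)\le C(N,d)$, it suffices to compare the integrands when $\Er\le1/64$. Then $G$ does not occur, and
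\[
2m\le n,\qquad \eta\le\tfrac14,\qquad n\Phi\le\tfrac18,\qquad N\Phi\le n.
\]
As $2N\le\iota n^2$, we have
\[
\frac{\iota^m(n)_{2m}}{2^m(N)_m}\ge\frac{(n)_{2m}}{n^{2m}}\ge1-\frac{2m^2}n.
\]
Two points conditioned not to be forbidden are in conflict with probability at most $\iota\Phi(1-\eta)^{-2}$. This is at most $\beta:=\iota\Phi(1+4\eta)\le4\Phi$. We use Lemma~\ref{lem:MM}, the bound $\log(1-x)\ge-x-x^2$ for $0\le x\le1/2$, and $\iota\binom n2\le N$:
\[
\log P\ge-2n\eta-\beta\binom n2-\frac{n^3\beta^2}3\ge-N\Phi-6n\eta-6n^3\Phi^2.
\]
Finally, $(1-\Phi)^{N-m}\le e^{-N\Phi+m\Phi}$ and $m\Phi\le m^2/n+n\Phi^2$. Altogether,
\[
\frac{\iota^m(n)_{2m}}{2^m(N)_m}\cdot\frac P{(1-\Phi)^{N-m}}\ge1-7\Er.
\]
Comparing \eqref{eq:S} and \eqref{eq:W} proves the first claim. Taking indicator functions for $g$ gives the second.
\end{proof}

\subsection{Laws with a density}
\begin{proof}[Proof of Theorem~\ref{thm:density}]
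We show that $\Er\to0$ in probability. By the counting facts above and \eqref{eq:ratio}, for large $n$,
\[
\E m\le4d,\qquad \E\Phi\le2d/N,\qquad \E\Phi_0\le2d/N.
\]
Hence $m^2/n$, $n^3\Phi^2$ and $nm^2(\Phi+\Phi_0)$ tend to zero in probability.

Each of the pairs $(Z_i,X_i)$, $(Z_i',X_i)$ and $(Z_i+Z_i',X_i)$ has a Lebesgue density. It therefore has a density with respect to the product of its marginal laws. For $t\ge1$, call $i$ \emph{regular} if these three densities, evaluated at the three pairs, are at most $t$. The probability $\varepsilon_t$ that an index is irregular does not depend on $n$ and tends to $0$ as $t\to\infty$. The number of cones with a facet in $X_i^\perp$ is a.s.\ constant. So the expected number of irregular indices in $I$ is $\varepsilon_t\E m\le4d\varepsilon_t$.

Now condition on $X_1,\dots,X_N$ and $S$. The pairs $(Z_i,Z_i')$ remain independent. Restricted to the event that $i$ is regular, the conditional law of each of $Z_i$, $Z_i'$, $Z_i+Z_i'$ is at most $t$ times its unconditional law. On the event that all indices in $I$ are regular, this yields the following bounds.
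\begin{itemize}
\item The conditional expectation of $\eta$ is at most $\Phi_0+4mt\Phi$.
\item Two given marks of different facets are in conflict with conditional probability at most $2t^2\Phi$.
\item In type $B$, the vectors $Z_i$, $Z_i'$, $Z_i+Z_i'$ each cut $S$ with conditional probability at most $t(\Phi+\Phi_0)$.
\end{itemize}
The vectors $X_i$ themselves do not cut $S$. Thus the conditional expectation of $n\eta+\mathbf 1_G$ on this event is at most $Kt^2nm^2(\Phi+\Phi_0)$, which tends to zero in probability. We conclude that $\limsup_n\E\min\{1,\Er\}\le4d\varepsilon_t$. Let $t\to\infty$ and apply Proposition~\ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:singular}]
We construct nested families of discs, with $2^k$ discs at level $k$ and two of them inside each disc of level $k-1$. Choose the centres at level $k$ generically. Then choose the radii so small that the following conditions hold for some $\gamma_k>0$.
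\begin{itemize}
\item No line meets three discs.
\item For each pair of discs, the lines $(z-z')^\perp$ with $z,z'$ in these two discs form a \emph{bundle} of angular width less than $\gamma_k$.
\item Different bundles are at angular distance greater than $\gamma_k$.
\end{itemize}
Let $\mu$ give mass $2^{-k}$ to each disc of level $k$. It vanishes on lines.

Take $n=2^k$. Both tessellations have $2N$ cones. In both, the expected number of lines coming from two points in the same disc is $N/n$. Each such line changes the number of cones with angle greater than $\gamma_k$ by at most $2$. Without these lines, that number is twice the number of occupied bundles.

There are $N$ bundles. In the Weyl tessellation, a given bundle is occupied with probability
\[
1-2(1-1/n)^n+(1-2/n)^n\longrightarrow(1-e^{-1})^2.
\]
In the Schl\"afli tessellation, this probability is $1-(1-2/n^2)^N\to1-e^{-1}$. So the probabilities that $\D_n$ and $S_N$ have angle greater than $\gamma_k$ converge to different limits.
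\end{proof}

\section{Gaussian vectors: The upper bound in Theorem~\ref{thm:gauss}}\label{sec:upper}

A linear map does not change $\Delta(n,d)$, so let $\mu$ be standard Gaussian. The main step is a bound, uniform in the dimension, for the number of cones cut by several correlated vectors.

\begin{lemma}\label{lem:cut}
Consider the tessellation generated by $M\ge4d$ independent uniform hyperplanes. Let $\xi_1,\dots,\xi_q$, $1\le q\le4$, be centred jointly Gaussian vectors in $\R^d$, independent of the tessellation, with covariance $\Sigma\otimes I_d$ for an invertible matrix $\Sigma$. Then the expected number of cones cut by all of $\xi_1,\dots,\xi_q$ is at most $K_\Sigma(d/M)^qC(M,d)$, where $K_\Sigma$ depends only on $\Sigma$.
\end{lemma}

\begin{proof}
For each cone $C$ select a unit vector $v$ on an extreme ray. Let $\rho$ be the largest angle between $v$ and a vector of $C$. If $\rho\le\pi/4$, then $C$ is the positive hull of $v+Q$ for a polytope $Q\subset v^\perp$. This polytope contains $0$ and lies in the centred ball of radius $2\rho$.

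Let $h$ be the support function of $Q$, and put $\omega=\E h(g)$ for a standard Gaussian vector $g$. As $h$ is $2\rho$-Lipschitz, Gaussian concentration gives
\[
\operatorname{Var}h(g)\le4\rho^2,\qquad \E h(g)^4\le K(\omega+\rho)^4.
\]
Put $a(C)=\min\{1,\omega+\rho\}$ if $\rho\le\pi/4$, and $a(C)=1$ otherwise.

\smallskip\noindent\emph{Step 1: all $\xi_i$ cut $C$ with probability at most $K_\Sigma a(C)^q$.}
We may assume $a(C)<1$. If $\xi$ cuts $C$, then $|\langle\xi,v\rangle|\le h(\xi)+h(-\xi)$. The numbers $\langle\xi_i,v\rangle$ have a bounded joint density and are independent of the projections of the $\xi_i$ onto $v^\perp$. The probability is therefore at most $K_\Sigma\E\prod_i(h(\xi_i)+h(-\xi_i))$. H\"older's inequality gives the claim.

\smallskip\noindent\emph{Step 2: $a(C)^4\le K(U_4(C)+\rho^4)$, where $U_4=0$ for $d\le4$.}
We may assume $\rho\le\pi/4$ and $\omega\ge64\rho$. Since $\omega\le2\rho\sqrt d$, we then have $d\ge5$.

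Let $g_1,\dots,g_4$ be independent standard Gaussian vectors in $v^\perp$, and let $\gamma$ be an independent standard Gaussian vector in $\R^4$. Put $Ax=(\langle g_i,x\rangle)_{i\le4}$. The subspace $\bigcap_i(\gamma_iv+g_i)^\perp$ is uniform of codimension $4$. It meets $C\setminus\{0\}$ exactly when $-\gamma\in AQ$.

Let $x_i^\pm\in Q$ maximize $\pm\langle g_i,\cdot\rangle$. This point is independent of $g_j$ for $j\ne i$, so
\[
\E|Ax_i^\pm\mp\omega e_i|^2\le16\rho^2.
\]
By Markov's inequality, with probability at least $1/2$ all eight of these distances are at most $16\rho$. In that case, the support function of $AQ$ is at least $\omega/2-16\rho\ge\omega/4$ in every unit direction. Hence
\[
2U_4(C)\ge\tfrac12\P(|\gamma|\le\omega/4)\ge c\min\{1,\omega\}^4.
\]

\smallskip\noindent\emph{Step 3: $\E\sum_C\rho^4\le K(d/M)^4C(M,d)$.}
The tessellation has $2\binom M{d-1}\le C(M,d)$ rays, each lying in $2^{d-1}$ cones. Fix a ray with unit vector $v$ and delete the $d-1$ hyperplanes through it. Let $C^*$ be the cone of the remaining tessellation that contains $v$. It is pointed and contains every original cone at $v$.

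Circular cones of half-angle less than $\pi/2$ are convex. So, for a cone with selected vector $v$, the number $\rho$ is at most twice the largest angle between $v$ and an extreme ray of $C^*$.

There are at most $2M^{d-1}/(d-1)!$ candidates for an extreme ray of $C^*$. Each has a uniform direction, so its angle $s$ with $v$ has density at most $ds^{d-2}$. Given $s$, the candidate belongs to $C^*$ with probability $(1-s/\pi)^{M-2d+2}\le e^{-Ms/(2\pi)}$. Thus, for every $t>0$,
\begin{align*}
\frac{\E\sum_C\rho^4}{C(M,d)}
&\le(2t)^4+2^{d+4}d\,\frac{M^{d-1}}{(d-1)!}\int_t^\infty s^{d+2}e^{-Ms/(2\pi)}\,\mathrm ds\\
&\le(2t)^4+K^dM^{-4}e^{-Mt/(4\pi)}.
\end{align*}
Taking for $t$ a large constant multiple of $d/M$ proves Step 3.

\smallskip
For $d\ge5$ we have $\sum_C2U_4(C)=C(M,d-4)$. Steps 2 and 3 together with \eqref{eq:ratio} give
\[
\E\sum_Ca(C)^4\le K(d/M)^4C(M,d).
\]
Jensen's inequality gives the corresponding bound for $a(C)^q$, and Step 1 completes the proof.
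\end{proof}

\begin{lemma}\label{lem:moments}
If $d^2\le n$, then $\E m^4\le Kd^4$ and $\E\Er^2\le K(d^2/n)^2$.
\end{lemma}

\begin{proof}
We may assume $n\ge6$, so that $N-4\ge4d$. Fix $p$ distinct indices. Consider $r$ further vectors, each of the form $z$ or $z\pm z'$, built from the points $Z_i,Z_i'$ of these indices and from fresh independent points. Suppose that $p+r\le4$ and that these vectors, together with the $p$ vectors $X_i$, are jointly non-degenerate. Only finitely many matrices $\Sigma$ arise.

Suppose that a cone has facets on the $p$ chosen hyperplanes and is cut by the $r$ further vectors. It then lies in a cone of the other $N-p$ hyperplanes that is cut by all $p+r$ vectors. Each of the latter cones contains at most $2^p$ cones of the full tessellation. By Lemma~\ref{lem:cut}, the expected number of $p$-tuples in $I$ whose $r$ further vectors all cut $S$ is at most
\begin{equation}\label{eq:tuples}
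KN^p(d/N)^{p+r}=Kd^p(d/N)^r.
\end{equation}
We apply this in four cases.
\begin{itemize}
\item With $p\le4$ and $r=0$, we obtain $\E m^4\le Kd^4$.
\item With $p=0$ and four fresh copies of $X_1$, we obtain $\E\Phi^4\le K(d/N)^4$.
\item The number $\eta^2$ is the probability that two fresh points $Y,Y'$ are both forbidden. Each then produces a cutting vector, of the form $z\pm Y$ or $Y$, respectively $z'\pm Y'$ or $Y'$, with marks $z,z'$. Taking $p\le2$ and $r=2$ gives $\E\eta^2\le Kd^4/N^2$.
\item On $G$, a root vector of the marks other than the $\pm X_i$ cuts $S$. Taking $p\le2$ and $r=1$ gives $\P(G)\le Kd^3/N$.
\end{itemize}
Non-degeneracy is immediate in each case. Since $N\ge n^2/4$,
\[
\E\Er^2\le K\Big(\frac{d^4}{n^2}+\frac{n^6d^4}{N^4}+\frac{n^2d^4}{N^2}+\frac{d^3}N\Big)\le K\frac{d^4}{n^2}.\qedhere
\]
\end{proof}

For $d^2\le n$, the upper bound in Theorem~\ref{thm:gauss} follows from Proposition~\ref{prop:key} and Lemma~\ref{lem:moments}. For $d^2>n$ it is trivial.

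\section{Gaussian vectors: The lower bound in Theorem~\ref{thm:gauss}}\label{sec:lower}

In large dimensions, linked cones are recognized by the angles between their facets. In bounded dimensions, we compare the expected numbers of facets.

\subsection{Linked cones}
Removing an element from an $l$-element set shows that $l\sigma_l(b)\ge\sigma_{l-1}(b)(n-l-1)^2/2$, because $b$ has at least $n-2$ entries and $b_i\ge i$. Consequently,
\begin{equation}\label{eq:Dratio}
D(n,s-1)\le\frac{2s}{(n-s)^2}\,D(n,s),\qquad s\le d<n.
\end{equation}

\begin{lemma}\label{lem:linked}
If $6\le d<n$ and \textup{(GP)} holds, then the proportion of cones that are not linked is at most $e^{-d^2/(4n)}+Kd/n^2$.
\end{lemma}

\begin{proof}
The facet normals of a cone are among the vectors listed in (GP) for one (signed) permutation. So every extreme ray lies in exactly $d-1$ facets, and any two of these share a $(d-2)$-face. If the cone is not linked, their roots form a \emph{matching}: they involve pairwise disjoint sets of indices, and at most one of them has the form $e_i$. A matching uses at least $2d-3$ indices, so we may assume $n\ge2d-3$.

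Take a generic vector $u$. Exactly $D(n,d-1)$ cones meet $u^\perp\setminus\{0\}$, and by \eqref{eq:Dratio} they form a proportion of at most $Kd/n^2$. Every other cone meets one of the hyperplanes $\langle u,\cdot\rangle=\pm1$ in a simple polytope. Assign to it the lowest vertex of this polytope with respect to a second generic functional, together with the $d-1$ roots of the facets at that vertex.

In each of the two hyperplanes, a given set of $d-1$ roots is assigned to at most one cone. Indeed, only one of the $2^{d-1}$ orthants at the vertex has that vertex as its lowest point. So it remains to compare the number of matchings with $D(n,d)/2\ge\sigma_{d-1}(1,b)$.

Choosing the roots one after another shows that the number of matchings is at most
\[
\frac{N^{d-1}}{(d-1)!}\prod_{i=1}^{d-2}\Big(1-\frac{2i-1}n\Big)^2.
\]
Two uniformly chosen roots fall into the same one of the groups of sizes $1,b_1,b_2,\dots$ with probability at most $3/(2n)$, since $n\ge5$. By Lemma~\ref{lem:MM},
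\[
\sigma_{d-1}(1,b)\ge\frac{N^{d-1}}{(d-1)!}\prod_{i=1}^{d-2}\Big(1-\frac{3i}{2n}\Big).
\]
In the quotient of these two bounds, the factor for $i=1$ is at most $1$. The factor for $i\ge2$ is at most $1-i/n$. The quotient is thus at most $e^{-d(d-3)/(2n)}\le e^{-d^2/(4n)}$.
\end{proof}

\subsection{Large dimensions}
Let $d\ge6$. Let $\B$ be the set of cones having two facets that share a $(d-2)$-face and whose unit normals satisfy $|\langle u,u'\rangle|\ge1/4$.

Two independent uniform unit vectors satisfy this inequality with probability at most $Ke^{-cd}$. In the Schl\"afli tessellation, exactly $4C(N-2,d-2)$ cones have a $(d-2)$-face in the intersection of two given hyperplanes. By \eqref{eq:ratio},
\begin{equation}\label{eq:SB}
\P(S\in\B)\le Kd^2e^{-cd}.
\end{equation}

Now take two root vectors with a common index that can be facet normals of the same Weyl cone. This excludes the pair $Y_i+Y_j$, $Y_i-Y_j$. Their correlation has absolute value $1/2$ or $1/\sqrt2$. So their unit normals satisfy $|\langle u,u'\rangle|<1/4$ with probability at most $Ke^{-cd}$.

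There are at most $Kn^3$ such pairs. The intersection of the two hyperplanes carries $D(n-2,d-2)$ faces of dimension $d-2$, each lying in at most $8$ cones. Hence
\begin{equation}\label{eq:DB}
\P(\D_n\text{ linked},\ \D_n\notin\B)\le Kn^3e^{-cd}\,\frac{D(n,d-2)}{D(n,d)}\le Kd^6e^{-cd}\min\Big\{1,\frac{d^2}n\Big\}.
\end{equation}
In the last step we used \eqref{eq:Dratio} if $d^2\le n$, and $n^3\le d^6$ otherwise.

If $d^2\ge n$, then Lemma~\ref{lem:linked}, \eqref{eq:SB} and \eqref{eq:DB} give
\[
\Delta(n,d)\ge\P(\D_n\in\B)-\P(S\in\B)\ge1-e^{-d^2/(4n)}-\frac Kd-Kd^6e^{-cd}.
\]
This is bounded away from zero for large $d$, and it tends to $1$ if $d^2/n\to\infty$.

If $d^2\le n$, apply Proposition~\ref{prop:key} with $g=\mathbf 1_\B$. Together with the Cauchy--Schwarz inequality, it yields
\[
\P(\D_n\in\B)-\P(S\in\B)\ge\P(\D_n\text{ linked},\ \D_n\in\B)-64\big(\E\Er^2\,\P(S\in\B)\big)^{1/2}.
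\]
By Lemmas~\ref{lem:moments} and~\ref{lem:linked}, \eqref{eq:SB} and \eqref{eq:DB}, the right-hand side is at least
\[
\frac{d^2}n\Big(\frac15-\frac Kd-Kd^6e^{-cd}\Big).
\]
This proves the lower bound for all $d\ge d_0$, where $d_0$ is an absolute constant.

\subsection{Bounded dimensions}
Fix $3\le d<d_0$, and let $f$ denote the number of facets, so that $f(S)=m$. As $n\to\infty$,
\[
\E f(S)=\frac{2NC(N-1,d-1)}{C(N,d)}=2(d-1)+O(n^{-2}).
\]
Two uniformly chosen roots fall into the same group with probability $\frac4{3n}+O(n^{-2})$. By inclusion and exclusion, for fixed $l\ge1$,
\[
D(n,l+1)=\frac{2N^l}{l!}\Big(1-\frac{2l(l-1)}{3n}+O(n^{-2})\Big).
\]
Replacing $n$ by $n-1$ multiplies $N$ by $1-2/n+O(n^{-2})$. Formula \eqref{eq:GK} therefore gives
\[
\E f(\D_n)=\frac{2ND(n-1,d-1)}{D(n,d)}=2(d-1)-\frac{4(d-1)(d-2)}{3n}+O(n^{-2}).
\]
Thus $\E f(S)-\E f(\D_n)\ge1/n$ for large $n$.

For $t>0$, write $f=f\mathbf 1_{\{f\le t\}}+f\mathbf 1_{\{f>t\}}$. We apply Proposition~\ref{prop:key} to the second term and then use Lemma~\ref{lem:moments}:
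\[
\frac1n\le t\Delta(n,d)+64\,\E[m\Er;m>t]\le t\Delta(n,d)+\frac{64}t\big(\E m^4\,\E\Er^2\big)^{1/2}\le t\Delta(n,d)+\frac{Kd_0^4}{tn}.
\]
Taking for $t$ a large constant gives $\Delta(n,d)\ge c/n$ for all large $n$.

Only finitely many pairs $(n,d)$ remain. For these, $\Delta(n,d)>0$, because $\D_n$ has at most $n$ facets, whereas $S$ has $N>n$ facets with positive probability. This completes the proof of Theorem~\ref{thm:gauss}.\qed

\begin{thebibliography}{99}
\bibitem{Bj} A.~Bj\"orner. The homology and shellability of matroids and geometric lattices. In \emph{Matroid Applications}, Cambridge Univ. Press, 1992.
\bibitem{Co} T.~M. Cover. The number of linearly inducible orderings of points in $d$-space. \emph{SIAM J. Appl. Math.} 15, 1967.
\bibitem{CE} T.~M. Cover and B.~Efron. Geometrical probability and random points on a hypersphere. \emph{Ann. Math. Statist.} 38, 1967.
\bibitem{Ed} P.~H. Edelman. Ordering points by linear functionals. \emph{European J. Combin.} 21, 2000.
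\bibitem{GG} C.~Gaetz and Y.~Gao. On the Sperner property for the absolute order on complex reflection groups. arXiv:1903.02033.
\bibitem{GK} T.~Godland and Z.~Kabluchko. Conical tessellations associated with Weyl chambers. arXiv:2004.10466.
\bibitem{GKT} T.~Godland, Z.~Kabluchko and C.~Th\"ale. Random cones in high dimensions II: Weyl cones. arXiv:2106.07244.
\bibitem{Ha} L.~H. Harper. The morphology of partially ordered sets. \emph{J. Combin. Theory Ser. A} 17, 1974.
\bibitem{HKL} L.~H. Harper, G.~B. Kim and N.~Livesay. The absolute orders on the Coxeter groups $A_n$ and $B_n$ are Sperner. arXiv:1902.08334.
\bibitem{HK} W.~N. Hsieh and D.~J. Kleitman. Normalized matching in direct products of partial orders. \emph{Stud. Appl. Math.} 52, 1973.
\bibitem{HS} D.~Hug and R.~Schneider. Random conical tessellations. \emph{Discrete Comput. Geom.} 56, 2016.
\bibitem{KTT} Z.~Kabluchko, D.~Temesvari and C.~Th\"ale. A new approach to weak convergence of random cones and polytopes. arXiv:2003.04001.
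\bibitem{KN} N.~Khadzhiivanov and V.~Nikiforov. The Nordhaus--Stewart--Moon--Moser inequality. \emph{Serdica} 4, 1978.
\bibitem{KS} C.~J. Klivans and E.~Swartz. Projection volumes of hyperplane arrangements. \emph{Discrete Comput. Geom.} 46, 2011.
\bibitem{Lu} D.~Lucas. Weak maps of combinatorial geometries. \emph{Trans. Amer. Math. Soc.} 206, 1975.
\bibitem{MM} J.~W. Moon and L.~Moser. On a problem of Tur\'an. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7, 1962.
\bibitem{PP} A.~Padrol and E.~Philippe. Sweeps, polytopes, oriented matroids, and allowable graphs of permutations. arXiv:2102.06134.
\bibitem{SB} B.~Silverman and T.~Brown. Short distances, flat triangles and Poisson limits. \emph{J. Appl. Probab.} 15, 1978.
\bibitem{St} R.~P. Stanley. Valid orderings of real hyperplane arrangements. \emph{Discrete Comput. Geom.} 53, 2015.
\bibitem{Za} T.~Zaslavsky. Facing up to arrangements. \emph{Mem. Amer. Math. Soc.} 154, 1975.
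\end{thebibliography}
\end{document}
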